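\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\tO}{\widetilde{\Omega}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Chains of ideals and standard cluster tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
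Let $M$ be the standard cluster tilting object in $\Sub\Lambda_w$ given by a
reduced expression of an element $w$ in a Coxeter group. Iyama and Reiten
proved that $\End(M)$ is strongly quasihereditary and $\Delta$-serial, that its
category of good modules is dual to $\Sub\Lambda_w$, and that its Ringel dual
is $\End(\Lambda_w\oplus\Omega M)$. They also realized
$\underline{\Sub}\Lambda_v$ as a subfactor category of
$\underline{\Sub}\Lambda_w$ when $w=uv$ is reduced, and connected $M$ to
$\Lambda_w\oplus\Omega M$ by mutations. We give short proofs of all these
results, working with the chain of ideals of $\Lambda_w$ defined by the
expression. The proofs use neither the quiver of $\End(M)$ nor mutation of
quivers, and the sequence of mutations is obtained without subfactor categories.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Lambda$ be the preprojective algebra of a finite connected quiver without
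oriented cycles over an algebraically closed field $k$. Each element $w$ of the
Coxeter group determines a finite dimensional factor algebra $\Lambda_w$, and
the category $\Sub\Lambda_w$ is stably $2$-Calabi-Yau. Each reduced expression
of $w$ determines a cluster tilting object $M$ in this category, called
standard \cite{BIRSc}. Its endomorphism algebra $\Gamma$ is a $2$-Auslander
algebra in the sense of \cite{I}.

Iyama and Reiten \cite{IR} proved three main results in this setting. The first
is that $\Gamma$ is strongly quasihereditary and $\Delta$-serial, with category
of good modules dual to $\Sub\Lambda_w$ and with Ringel dual given by
$\tO M=\Lambda_w\oplus\Omega M$. The second identifies
$\underline{\Sub}\Lambda_v$ with a subfactor category of
$\underline{\Sub}\Lambda_w$ when $w=uv$ is reduced. The third says that $M$ and
$\tO M$ belong to the same component of the cluster tilting graph.

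In this paper we reprove all three in full generality. A reduced expression
gives a chain of ideals $A=J_0\supset J_1\supset\cdots\supset J_t=0$ in
$A=\Lambda_w$. Up to multiplicities, $M$ is the sum of the $A/J_a$ and $\tO M$
is the sum of the $J_a$. Three observations then shorten the arguments. First,
$M$ is an Ext-injective good $\Gamma$-module, and the characteristic tilting
module can be read off from its factor modules. So we need no information on
the quiver or the global dimension of $\Gamma$, and no theorem producing
tilting modules from pairs of cluster tilting objects. Second, the objects of
the subfactor category can be determined directly by splitting off a summand,
so no recognition theorem for $2$-Calabi-Yau categories is needed. Third,
$J_a/J_b$ and $J_c/J_d$ have no extensions when $[c,d]\subset[a,b]$. Hence
every maximal chain of intervals gives a cluster tilting object, and one passes
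from $\tO M$ to $M$ by moving one interval at a time. This replaces both the
induction through subfactor categories and the calculation of mutated quivers
in \cite{IR}.

Section \ref{sc1} lists the results which we quote, none of which is taken from
\cite{IR}. The quasihereditary structure is treated in Section \ref{sc2}, the
subfactor categories in Section \ref{sc3}, and the cluster tilting graph in
Section \ref{sc4}.

The quasihereditary structure was found for adaptable words by Geiss, Leclerc
and Schr\"oer \cite{GLS1}. In \cite{GLS2} they gave another treatment of the
first and third results for all words, in which the duals of the summands of
the $J_a/J_b$ occur along an explicit sequence of mutations. A generalization
of the first result announced by Schr\"oer is mentioned in \cite{R2}. The
exact sequences defining the standard modules below are those of
\cite{GLS2,IR}, and we use them as in \cite[Section 4]{R2}. From \cite{IR} we
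also retain, with proofs, the argument for the first half of Lemma
\ref{duality}, the calculation of $\Tor_1$ in Proposition \ref{embedding}, and
the comparison of ideals in Theorem \ref{equivalence}. Proposition
\ref{embedding} itself is a form of the equivalences in \cite[Section 5]{BKT}.
Our description of the characteristic tilting module is parallel to Conde's for
Auslander-Dlab-Ringel algebras \cite{Cd}, and Coulembier \cite{Cl} studies
Ringel duality for algebras built from systems of ideals. The combinatorics in
Section \ref{sc4} is that of the admissible chains of $i$-boxes and the box
moves, introduced by Kashiwara, Kim, Oh and Park \cite{KKOP} for monoidal
categorification and related to additive categorification by Contu \cite{Ct}.

\section{Background}\label{sc1}
We work with left modules and compose maps from right to left. We write $|X|$
for the number of isomorphism classes of indecomposable summands of $X$, and
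$(-)^*$ for the $k$-dual. References to \cite{BIRSc} follow the numbering of the
journal version.

\subsection{Stably $2$-CY categories}
Let $A$ be a basic finite dimensional algebra, and let $\CC=\Sub A$ be the
category of submodules of finitely generated free $A$-modules. We call $\CC$
\emph{stably $2$-CY} if it is extension closed in $\mod A$, is a Frobenius
category with projective-injective objects $\add A$, and has functorial
isomorphisms
\begin{equation}\label{CY}
\Ext^1_A(X,Y)\simeq\Ext^1_A(Y,X)^*\qquad(X,Y\in\CC).
\end{equation}
Assume that this is the case. An object $T$ is \emph{rigid} if
$\Ext^1_A(T,T)=0$, and \emph{cluster tilting} if
$T^{\bot_1}:=\{X\in\CC\mid\Ext^1_A(T,X)=0\}$ equals $\add T$. For a cluster
tilting object $T$ the following hold \cite[Section II.1]{BIRSc}.
\begin{itemize}
\item[(C1)] Every $X\in\CC$ admits an exact sequence $0\to X\to T^0\to T^1\to0$
with $T^0,T^1\in\add T$.
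\item[(C2)] If $R$ is rigid, then $|R|\le|T|$, with equality if and only if $R$
is cluster tilting.
\end{itemize}
The syzygy $\Omega$ permutes the indecomposable nonprojective objects of $\CC$
and preserves $\Ext^1$. Hence $\tO T=A\oplus\Omega T$ is a basic cluster tilting
object whenever $T$ is. Two basic cluster tilting objects are related by a
\emph{mutation} if they differ in exactly one indecomposable summand. These
pairs are the edges of the \emph{cluster tilting graph}, which is the same for
$\CC$ and for the stable category $\underline{\CC}$.

If $D$ is rigid and $A\in\add D$, then $D^{\bot_1}$ is a Frobenius category with
projective-injective objects $\add D$. Its stable category $D^{\bot_1}/[D]$ is
the triangulated \emph{subfactor category} of $\underline{\CC}$ defined by $D$
\cite[Section 4]{IY}, \cite[Section II.2]{BIRSc}.

\subsection{Categories associated with reduced words}\label{words}
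Let $Q$ be a finite connected quiver without oriented cycles, $\Lambda$ its
preprojective algebra, and $e_i$ the idempotent at the vertex $i$. Put
$I_i=\Lambda(1-e_i)\Lambda$. Since $Q$ has no loops, $\Lambda=ke_i\oplus I_i$ as
vector spaces. For a reduced expression $\mathbf{w}=s_{i_1}\cdots s_{i_t}$ of an
element $w$ in the Coxeter group of $Q$, put
\[
I_w=I_{i_1}\cdots I_{i_t},\qquad \Lambda_w=\Lambda/I_w,\qquad
M_j=(\Lambda/I_{i_1}\cdots I_{i_j})e_{i_j},\qquad
M_{\mathbf{w}}=M_1\oplus\cdots\oplus M_t .
\]
By \cite[Chapter III]{BIRSc}, the ideal $I_w$ depends only on $w$, the ideals
$I_{i_1}\cdots I_{i_j}$ for $0\le j\le t$ are distinct, $\Lambda_w$ is finite
dimensional, $\Sub\Lambda_w$ is stably $2$-CY, and $M_{\mathbf{w}}$ is a cluster
tilting object in it.

Let $\mathbf{w}=\mathbf{u}\mathbf{v}$. Then
$I_u\otimes_\Lambda\Lambda_v\simeq I_u/I_w$, so on $\mod\Lambda_v$ the functor
$I_u\otimes_\Lambda-$ is $(I_u/I_w)\otimes_{\Lambda_v}-$. The algebras
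$\Lambda_w$ and their ideals $I_u/I_w$ do not change if we complete $\Lambda$ at
the arrow ideal, or if we embed $Q$ as a full subquiver of a larger quiver.
Indeed, $I_w$ contains all paths of length at least $t$ and the idempotents of
all new vertices. We may therefore assume that $Q$ is not Dynkin and that
$\Lambda$ is complete. Then we have the following facts
\cite[Section III.1]{BIRSc}, \cite[Section 5.2]{BKT}, which enter only through
Proposition \ref{embedding}.
\begin{itemize}
\item[(T1)] $\Ext^2_\Lambda(X,Y)\simeq\Hom_\Lambda(Y,X)^*$ for $X$ and $Y$ of
finite length.
\item[(T2)] Multiplication $I_u\otimes_\Lambda I_v\to I_w$ is an isomorphism.
\item[(T3)] $I_u$ is a tilting bimodule of projective dimension at most one on
each side. Hence $I_u\otimes_\Lambda-$ and $\Hom_\Lambda(I_u,-)$ are mutually
inverse exact equivalences between the categories of finite length modules
$\{Y\mid\Tor^\Lambda_1(I_u,Y)=0\}$ and $\{X\mid\Ext^1_\Lambda(I_u,X)=0\}$.
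\end{itemize}

\subsection{Quasihereditary algebras and Ringel duals}\label{qh}
Let $\Gamma$ be a basic finite dimensional algebra with indecomposable
projective modules $P_1,\ldots,P_t$ and simple tops $S_1,\ldots,S_t$. The
\emph{standard module} $\Delta_j$ is the largest factor module of $P_j$ all of
whose composition factors $S_r$ satisfy $r\ge j$. The modules filtered by
standard modules are called \emph{good}, and they form the category $\FD$. The
algebra $\Gamma$ is \emph{quasihereditary}, for the ordering $P_t,\ldots,P_1$,
if $[\Delta_j:S_j]=1$ and $P_j\in\FD$ for all $j$. It is then \emph{strongly
quasihereditary} if $\pd\Delta_j\le1$ for all $j$ \cite{R2}, and
\emph{$\Delta$-serial} if each $P_j$ has only one filtration by standard modules.

For quasihereditary $\Gamma$, Ringel \cite{R1} showed that there is a basic
module $U$ with
\[
\add U=\{Y\in\FD\mid\Ext^1_\Gamma(\FD,Y)=0\},
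\]
that $|U|=t$, and that $\FD$ equals
${}^\bot U=\{Y\mid\Ext^n_\Gamma(Y,U)=0\text{ for all }n>0\}$. This is the
\emph{characteristic tilting module}, and $\End_\Gamma(U)^{\rm op}$ is the
\emph{Ringel dual} of $\Gamma$.

\section{Quasihereditary structure of the $2$-Auslander algebras}\label{sc2}
For the rest of the paper we fix a reduced expression
$\mathbf{w}=s_{i_1}\cdots s_{i_t}$, and write $A=\Lambda_w$, $\CC=\Sub A$,
$M=M_{\mathbf{w}}$ and $\Gamma=\End_A(M)$. In this section we determine the
standard modules, the good modules and the Ringel dual of $\Gamma$.

For $0\le a\le t$ and $1\le j\le t$ put
\[
J_a=I_{i_1}\cdots I_{i_a}/I_w,\qquad A_a=A/J_a,\qquad L_j=J_{j-1}/J_j .
\]
Thus $J_0=A=A_t$ and $J_t=0=A_0$. The \emph{layers} $L_j$ are nonzero bimodules
with $L_jI_{i_j}=0$. We begin by expressing $M$ and $\tO M$ in these terms.

\begin{lemma}\label{chain}
\begin{enumerate}
\item For $0\le a\le t$ we have
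\[
\add\bigoplus_{j\le a}M_j=\add\bigoplus_{c\le a}A_c\qquad\text{and}\qquad
\add\Big(A\oplus\bigoplus_{j\le a}\Omega M_j\Big)=\add\bigoplus_{c\le a}J_c .
\]
\item We have $L_j=J_{j-1}M_j$, and $M_j^-:=M_j/L_j$ is zero or is some $M_r$
with $r<j$.
\item The $M_j$ are indecomposable and pairwise nonisomorphic. Hence
$|M|=|\tO M|=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne i_j$ we have $e_i\in I_{i_j}$, so $L_je_i=0$, that is,
$J_{j-1}e_i=J_je_i$. Consequently, if $j$ is the largest index with $j\le c$ and
$i_j=i$, then $A_ce_i=M_j$ and $J_ce_i=\Omega M_j$. If there is no such index,
then $A_ce_i=0$ and $J_ce_i=Ae_i$. This gives (a). It also gives (b), since
$L_j=L_je_{i_j}$ and $M_j^-=A_{j-1}e_{i_j}$. Finally, $M_j$ has a simple top, and
$j$ is determined by $J_jM_j=0\ne J_{j-1}M_j$.
\end{proof}

The actions of $A$ and $\Gamma$ on $M$ commute, so we have contravariant functors
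\[
F=\Hom_A(-,M):\mod A\to\mod\Gamma,\qquad
G=\Hom_\Gamma(-,M):\mod\Gamma\to\mod A .
\]
They restrict to inverse dualities between $\add M$ and $\add\Gamma$. We put
$P_j=FM_j$. Since $M$ is rigid,
\begin{equation}\label{exact}
\text{$F$ preserves exactness of $0\to X\to Y\to Z\to0$ whenever $Z\in\add M$.}
\end{equation}

\begin{theorem}\label{strong}
The algebra $\Gamma$ is strongly quasihereditary and $\Delta$-serial, with
standard modules $\Delta_j=FL_j$.
\end{theorem}

\begin{proof}
By Lemma \ref{chain}(b) and \eqref{exact} there is an exact sequence
\begin{equation}\label{standard}
0\to FM_j^-\to P_j\to FL_j\to0,
\end{equation}
where $FM_j^-$ is zero or is some $P_r$ with $r<j$. We calculate
$[FL_j:S_r]=\dim\Hom_A(L_j,M_r)$ for $r\le j$. By \eqref{standard}, any map
$L_j\to M_r$ is the restriction of some $f:M_j\to M_r$. If $r<j$, then
$f(L_j)\subset J_{j-1}M_r=0$. If $r=j$, then $f$ is right multiplication by an
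element of $\Lambda=ke_{i_j}\oplus I_{i_j}$, and so acts on $L_j$ as a scalar.
Thus the multiplicity is $0$ for $r<j$ and $1$ for $r=j$.

It now follows from \eqref{standard} that $FL_j=\Delta_j$, that
$\pd\Delta_j\le1$, and, by induction on $j$, that $P_j\in\FD$. In any filtration
of $P_j$ by standard modules the top factor is $\Delta_j$, so the term below
$P_j$ is $FM_j^-$. Uniqueness of the filtration follows by the same induction.
\end{proof}

To describe the good modules we introduce the extension closed subcategory
\[
\mathcal{Y}=\{Y\in\mod\Gamma\mid\pd Y\le1\text{ and }\Ext^1_\Gamma(Y,M)=0\}.
\]

\begin{lemma}\label{duality}
The functors $F$ and $G$ are inverse dualities between $\CC$ and $\mathcal{Y}$.
\end{lemma}

\begin{proof}
A $\Gamma$-module $Y$ has projective dimension at most one precisely when there
is a map $p:M^0\to M^1$ in $\add M$ and an exact sequence
\begin{equation}\label{resolution}
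0\to FM^1\xrightarrow{Fp}FM^0\to Y\to0 .
\end{equation}
In that case $G$ gives an exact sequence
\begin{equation}\label{back}
0\to GY\to M^0\xrightarrow{p}M^1\to\Ext^1_\Gamma(Y,M)\to0 .
\end{equation}
If $X\in\CC$, then $X$ is the kernel of a surjection $p$ in $\add M$ by (C1), and
\eqref{exact} gives \eqref{resolution} with $Y=FX$. By \eqref{back} we have
$FX\in\mathcal{Y}$, and the evaluation map $X\to GFX$ is an isomorphism.
Conversely, let $Y\in\mathcal{Y}$ and choose \eqref{resolution}. By \eqref{back},
$p$ is surjective with kernel $GY\in\CC$. By \eqref{exact} the cokernel of $Fp$
is then $FGY$, so the evaluation map $Y\to FGY$ is an isomorphism.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{characteristic}
\begin{enumerate}
\item The characteristic tilting $\Gamma$-module is $U=\Hom_A(\tO M,M)$, and the
Ringel dual of $\Gamma$ is $\End_A(\tO M)$.
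\item We have $\mathcal{Y}=\FD={}^\bot U$. Hence $F$ and $G$ are inverse
dualities between $\Sub\Lambda_w$ and $\FD$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta_j=FL_j\in\mathcal{Y}$, we have $\FD\subset\mathcal{Y}$. Apply
\eqref{exact} to the sequences $0\to L_j\to A_j\to A_{j-1}\to0$ and
$0\to J_a\to A\to A_a\to0$. We obtain a chain of $\Gamma$-modules
\[
0=FA_0\subset FA_1\subset\cdots\subset FA_t=M
\quad\text{with}\quad FA_j/FA_{j-1}\simeq\Delta_j
\quad\text{and}\quad M/FA_a\simeq FJ_a .
\]
So each $FJ_a$ is both a good module and a factor module of $M$. For
$Y\in\mathcal{Y}$ the functor $\Ext^1_\Gamma(Y,-)$ is right exact and vanishes
on $M$, hence on each $FJ_a$. By Lemma \ref{chain}(a), the module $U=F(\tO M)$
therefore satisfies
\[
U\in\FD\subset\mathcal{Y}\subset{}^\bot U .
\]
By Lemma \ref{duality}, $U$ is basic, $|U|=t$ and
$\End_\Gamma(U)^{\rm op}\simeq\End_A(\tO M)$. So $U$ is the characteristic
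tilting module by Section \ref{qh}. Then ${}^\bot U=\FD$, and both inclusions are
equalities.
\end{proof}

The functor $G$ is exact on $\mathcal{Y}$ and sends $\Delta_j$ to $L_j$. As $\CC$
is extension closed, we get the following.

\begin{corollary}
A finitely generated $\Lambda_w$-module belongs to $\Sub\Lambda_w$ if and only if
it is filtered by the layers $L_1,\ldots,L_t$.
\end{corollary}

\section{Subfactor categories associated with factorizations of reduced words}
\label{sc3}
In this section we compare $\Sub\Lambda_v$ with $\Sub\Lambda_w$ when
$\mathbf{w}=\mathbf{u}\mathbf{v}$. For $0\le a\le b\le t$ we consider the
subcategory
\[
\CC_{a,b}=\{X\in\CC\mid\Hom_A(X,A_a)=0=\Hom_A(J_b,X)\},
\]
which is closed under extensions and direct summands. The next lemma is also the
basis of Section \ref{sc4}.

\begin{lemma}\label{key}
\begin{enumerate}
\item Every homomorphism $J_c\to A_a$ is induced by right multiplication by an
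element of $A$. In particular, it is zero if $a\le c$.
\item If $a\le c\le d\le b$, then $J_c/J_d\in\CC_{a,b}$.
\item If $X\in\CC_{a,b}$, then $\Ext^1_A(X,J_a/J_b)=0=\Ext^1_A(J_a/J_b,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Since $A_c$ and $A_a$ are in $\add M$, we have
$\Ext^1_A(A_c,A_a)=0$. So the homomorphism extends to $A$.

\textbf{(b)} This follows from (a), since $J_c/J_d$ is a factor module of $J_c$
and a submodule of $A_d\in\CC$.

\textbf{(c)} The group $\Ext^1_A(A_b,X)$ is a quotient of $\Hom_A(J_b,X)=0$. By
\eqref{CY}, both outer terms of the exact sequence
\[
\Hom_A(X,A_a)\to\Ext^1_A(X,J_a/J_b)\to\Ext^1_A(X,A_b)
\]
are then zero. This gives the first equality, and \eqref{CY} gives the second.
\end{proof}

For the rest of this section let $\mathbf{w}=\mathbf{u}\mathbf{v}$, where
$\mathbf{u}$ has length $a$, and put $\Phi=I_u\otimes_\Lambda-$. Then
$A_a=\Lambda_u$ and $\Phi\Lambda_v=J_a$, and $\CC_{a,t}$ consists of the
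$X\in\CC$ with $\Hom_A(X,A_a)=0$. In particular,
\begin{equation}\label{image}
\text{every map $X\to A$ with $X\in\CC_{a,t}$ has its image in $J_a$.}
\end{equation}

\begin{propos}\label{embedding}
The functor $\Phi$ is an equivalence of exact categories
$\Sub\Lambda_v\to\CC_{a,t}$. Hence $\Phi:\Sub\Lambda_v\to\Sub\Lambda_w$ is fully
faithful and preserves $\Ext^1$, and every object of $\CC_{a,t}$ is a factor
module of some $J_a^{\oplus m}$.
\end{propos}

\begin{proof}
We restrict the equivalence (T3). By (T2) we have
$\Tor_1^\Lambda(I_u,\Lambda_v)=0$. Since $\pd I_u\le1$, the functor
$\Tor_1^\Lambda(I_u,-)$ vanishes on all of $\Sub\Lambda_v$. By (T1) we have
\[
\Ext^1_\Lambda(I_u,X)\simeq\Ext^2_\Lambda(\Lambda_u,X)\simeq\Hom_A(X,A_a)^*
\qquad(X\in\CC),
\]
so $\CC_{a,t}=\{X\in\CC\mid\Ext^1_\Lambda(I_u,X)=0\}$.

For $Y\in\Sub\Lambda_v$ there is an exact sequence
$0\to Y\to\Lambda_v^{\oplus m}\to Y'\to0$ in the Frobenius category
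$\Sub\Lambda_v$. So $\Phi Y$ embeds in $J_a^{\oplus m}$, and
$\Phi Y\in\CC_{a,t}$. Conversely, any $X\in\CC_{a,t}$ embeds in some
$J_a^{\oplus m}$ by \eqref{image}. So $\Hom_\Lambda(I_u,X)$ embeds in
$\Hom_\Lambda(I_u,\Phi\Lambda_v)^{\oplus m}\simeq\Lambda_v^{\oplus m}$. This
proves the equivalence. The last assertion holds since $\Phi$ is right exact.
\end{proof}

Let $D=A\oplus\Omega M_{\mathbf{u}}$, where the syzygy is taken over $A$. It is
rigid, being a summand of $\tO M$, and $\add D=\add(J_0\oplus\cdots\oplus J_a)$
by Lemma \ref{chain}(a). We now determine the objects of the subfactor category
$\mathcal{T}_{u,v}=D^{\bot_1}/[D]$.

\begin{lemma}\label{dense}
We have $\CC_{a,t}\subset D^{\bot_1}$, and every indecomposable object of
$D^{\bot_1}$ belongs to $\CC_{a,t}$ or to $\add D$.
\end{lemma}

\begin{proof}
Let $X\in\CC_{a,t}$ and $c\le a$. As $X$ is a factor module of some
$J_a^{\oplus m}$, Lemma \ref{key}(a) gives $X\in\CC_{c,t}$. Hence
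$\Ext^1_A(J_c,X)=0$ by Lemma \ref{key}(c), which proves the inclusion.

Now let $X\in D^{\bot_1}$ be indecomposable and not in $\CC_{a,t}$. Take the least
$j$ with $\Hom_A(X,A_j)\ne0$, so that $1\le j\le a$ and $X\in\CC_{j-1,t}$. Since
$\Ext^1_A(X,J_j)=0$, a nonzero map $X\to A_j$ lifts to a map $f:X\to A$. Its image
is contained in $J_{j-1}$ but not in $J_j$. By Proposition \ref{embedding},
applied to the first $j-1$ letters of $\mathbf{w}$, the module $X$ is a factor
module of some $J_{j-1}^{\oplus m}$. So there is $h:J_{j-1}\to X$ with
$fh(J_{j-1})\not\subset J_j$.

By Lemma \ref{key}(a), $fh$ is right multiplication by some $x\in A$. Since
$J_{j-1}I_{i_j}=J_j$, the element $x$ is not in $I_{i_j}/I_w$. So $exe$ is a unit
of the local algebra $eAe$, where $e=e_{i_j}$. The composition
\[
J_{j-1}e\xrightarrow{h}X\xrightarrow{f}J_{j-1}\xrightarrow{\cdot e}J_{j-1}e
\]
is right multiplication by $exe$, hence an isomorphism. As $J_{j-1}e$ maps onto
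$L_j\ne0$ and $X$ is indecomposable, we get $X\simeq J_{j-1}e\in\add D$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $I_u\otimes_\Lambda-$ induces a triangle equivalence
$\underline{\Sub}\Lambda_v\to\mathcal{T}_{u,v}$.
\end{theorem}

\begin{proof}
By Proposition \ref{embedding} and Lemma \ref{dense},
$\Phi:\Sub\Lambda_v\to D^{\bot_1}$ is a fully faithful exact functor between
Frobenius categories, and it sends $\Lambda_v$ to $J_a\in\add D$. So it induces a
full triangle functor between the stable categories \cite[Section I.2]{H}, which
is dense by Lemma \ref{dense}. By \eqref{image}, any map from an object of
$\CC_{a,t}$ to $J_c$ with $c\le a$ factors through $J_a$. Hence a map in
$\CC_{a,t}$ which factors through $\add D$ also factors through
$\add J_a=\Phi(\add\Lambda_v)$. So the induced functor is faithful.
\end{proof}

\section{Application to the cluster tilting graph}\label{sc4}
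In this section we deduce the following result from Lemmas \ref{chain} and
\ref{key}.

\begin{theorem}\label{transitivity}
The cluster tilting objects $M$ and $\tO M$ are connected by a sequence of
mutations in $\Sub\Lambda_w$. Equivalently, $M$ and $\Omega M$ belong to the same
component of the cluster tilting graph of $\underline{\Sub}\Lambda_w$.
\end{theorem}

Call a sequence of integers $\mathbf{a}=(a_0,\ldots,a_t)$ \emph{admissible} if
$a_t=0$ and $a_{r-1}-a_r\in\{0,1\}$ for $1\le r\le t$. With $b_r=a_r+r$, this
means that
\[
[a_0,b_0]\subset[a_1,b_1]\subset\cdots\subset[a_t,b_t]=[0,t],
\]
where each interval extends the preceding one by one step to the left or to the
right (compare \cite{KKOP}). Put $X_r=J_{a_r}/J_{b_r}$, and let $T(\mathbf{a})$ be
the basic module with
\[
\add T(\mathbf{a})=\add(X_1\oplus\cdots\oplus X_t).
\]
By Lemma \ref{chain} we have $T(0,\ldots,0)=M$ and $T(t,t-1,\ldots,0)=\tO M$.

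\begin{lemma}\label{flag}
Let $\mathbf{a}$ be admissible. Then $T(\mathbf{a})$ is a cluster tilting object
in $\CC$, and $T(\mathbf{a})\simeq T_1\oplus\cdots\oplus T_t$, where $T_r$ is an
indecomposable summand of $X_r$.
\end{lemma}

\begin{proof}
For $s\le r$ we have $X_s\in\CC_{a_r,b_r}$ by Lemma \ref{key}(b). So
$T(\mathbf{a})$ is rigid by Lemma \ref{key}(c).

Fix $r\ge1$ and write $[a,b]=[a_{r-1},b_{r-1}]$. Either $X_r=J_{a-1}/J_b$, which
maps onto the submodule $L_a$ of $A_a$, or $X_r=J_a/J_{b+1}$, which contains the
factor module $L_{b+1}$ of $J_b$. In both cases $X_r$ is not in $\CC_{a,b}$, so it
has an indecomposable summand $T_r$ which is not in $\CC_{a,b}$. Since
$X_1,\ldots,X_{r-1}$ are in $\CC_{a,b}$, none of them has $T_r$ as a summand. Thus
$T_1,\ldots,T_t$ are pairwise nonisomorphic, and both assertions follow from (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitivity}]
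Let $\mathbf{a}\ne(0,\ldots,0)$ be admissible, and let $r$ be the largest index
with $a_r=a_0$. Then $r<t$, and lowering $a_r$ by one gives an admissible sequence
$\mathbf{a}'$. The modules $X_s$ with $s\ne r$ are the same for $\mathbf{a}$ and
$\mathbf{a}'$. So by Lemma \ref{flag} the cluster tilting objects $T(\mathbf{a})$
and $T(\mathbf{a}')$ share at least $t-1$ of their $t$ indecomposable summands.
Hence they are isomorphic or related by a mutation. Repeating this step leads from
$(t,t-1,\ldots,0)$ to $(0,\ldots,0)$, and so from $\tO M$ to $M$.
\end{proof}

\begin{example}
Let $Q$ be of type $\mathsf{A}_2$ and $\mathbf{w}=s_1s_2s_1$. Writing modules by
their composition series, we have
$A=\begin{smallmatrix}1\\2\end{smallmatrix}\oplus
\begin{smallmatrix}2\\1\end{smallmatrix}$. The procedure above runs through the
following chains, where we omit the interval $[a_0,b_0]$.
\[
\renewcommand{\arraystretch}{1.4}
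\begin{array}{c|ccc|c}
&X_1&X_2&X_3&T(\mathbf{a})\\ \hline
{[2,3]}\subset[1,3]\subset[0,3]&{\scriptstyle2}&
{\scriptstyle2}\oplus\begin{smallmatrix}2\\1\end{smallmatrix}&A&\tO M\\
{[1,2]}\subset[1,3]\subset[0,3]&\begin{smallmatrix}2\\1\end{smallmatrix}&
{\scriptstyle2}\oplus\begin{smallmatrix}2\\1\end{smallmatrix}&A&\tO M\\
{[1,2]}\subset[0,2]\subset[0,3]&\begin{smallmatrix}2\\1\end{smallmatrix}&
{\scriptstyle1}\oplus\begin{smallmatrix}2\\1\end{smallmatrix}&A&M\\
{[0,1]}\subset[0,2]\subset[0,3]&{\scriptstyle1}&
{\scriptstyle1}\oplus\begin{smallmatrix}2\\1\end{smallmatrix}&A&M
\end{array}
\]
Only the middle step is a mutation, and it exchanges the two simple modules.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKT}
P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c-Vilonen
polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem{BIRSc}
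A.~Buan, O.~Iyama, I.~Reiten, and J.~Scott, \emph{Cluster structures for
2-Calabi-Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009),
1035--1079.

\bibitem{Cd}
T.~Conde, \emph{The quasihereditary structure of the Auslander-Dlab-Ringel
algebra}, J. Algebra \textbf{460} (2016), 181--202.

\bibitem{Ct}
A.~Contu, \emph{Solution of a problem in monoidal categorification by additive
categorification}, arXiv:2404.18830.

\bibitem{Cl}
K.~Coulembier, \emph{Ringel duality and Auslander-Dlab-Ringel algebras},
arXiv:1710.08019.

\bibitem{GLS1}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Cluster algebra structures and
semicanonical bases for unipotent groups}, arXiv:math/0703039.

\bibitem{GLS2}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Kac-Moody groups and cluster
algebras}, Adv. Math. \textbf{228} (2011), 329--433.

\bibitem{H}
D.~Happel, \emph{Triangulated categories in the representation theory of finite
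dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ.
Press, 1988.

\bibitem{I}
O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007), 51--82.

\bibitem{IR}
O.~Iyama and I.~Reiten, \emph{2-Auslander algebras associated with reduced words
in Coxeter groups}, Int. Math. Res. Not. (2011), no.~8, 1782--1803;
arXiv:1002.3247.

\bibitem{IY}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid
Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{KKOP}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park, \emph{Monoidal categorification and
quantum affine algebras II}, arXiv:2103.10067.

\bibitem{R1}
C.~M.~Ringel, \emph{The category of modules with good filtrations over a
quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208}
(1991), 209--223.

\bibitem{R2}
C.~M.~Ringel, \emph{Iyama's finiteness theorem via strongly quasi-hereditary
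algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 1687--1692.

\end{thebibliography}
\end{document}
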